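\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Remarkable values of rational first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A value of a primitive rational first integral is \textit{remarkable} if its fiber is reducible or non-reduced. We show that a codimension one foliation of degree $m$ on $\PP^n$ with a rational first integral has at most $16m+7$ remarkable values, however large the degree of the first integral is. The previous bounds were quadratic in $m$, and linear growth is best possible. We also obtain a linear bound for a weighted count of the components of all remarkable fibers.
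\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a codimension one foliation of degree $m\geq 1$ on the complex projective space $\PP^n$, $n\geq 2$. It is given by a form $\omega=\sum \omega_i\,dx_i$, where the $\omega_i$ are homogeneous of degree $m+1$, have no common factor, and satisfy $\sum x_i\omega_i=0$. Suppose that $\cF$ has a rational first integral. Then it has a \textit{primitive} one: a quotient $P/Q$ of coprime forms of some degree $d$ such that the general member of the pencil
$$ C_t=\{P-tQ=0\},\qquad C_\infty=\{Q=0\},$$
is irreducible. This pencil is determined by $\cF$. A value $t\in\PP^1$ is called \textit{remarkable} if the divisor $C_t$ is reducible or non-reduced.

Remarkable values go back to Poincaré's work \cite{Poincare} on the algebraic integration of differential equations; see \cite{CGGL}, \cite{FerragutLlibre} for their role in the theory of planar vector fields. The problem considered here is to find out how many of them a differential equation of given degree can have.

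The classical bounds refer to the degree of the first integral. Ruppert \cite{Ruppert} proved that there are at most $d^2-1$ remarkable values. Refinements are due to Lorenzini \cite{Lorenzini} and Vistoli \cite{Vistoli}, and to Stein \cite{Stein} in the case of polynomials. However, $d$ is not bounded in terms of $m$, as the first integrals $x^py^q$ show. Bounds that depend on the equation alone come from the Darboux--Jouanolou theorem \cite{Jouanolou}, see Moulin Ollagnier \cite{MoulinOllagnier} and Chèze \cite{Cheze}. Chèze's bound counts the lattice points in a Newton polygon of the vector field, and in terms of the degree it has order $m^2/2$. We prove that the correct order is linear:

\begin{theorem}\label{T:Main}
Let $\cF$ be a codimension one foliation of degree $m\geq1$ on $\PP^n$ with a rational first integral. Then $\cF$ has at most
$$16m+7$$
remarkable values. Conversely, for all $d>m\geq 1$ there is a foliation of degree $m$ on $\PP^2$ with a primitive first integral of degree $d$ and with $m+1$ remarkable values.
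\end{theorem}

In particular, a primitive rational first integral of a planar polynomial vector field of degree $k$ has at most $16k+7$ remarkable values. The method also controls the number of components:

\begin{theorem}\label{T:Components}
Let $\cF$ be as in Theorem~\ref{T:Main}. Denote by $n_t$ the number of irreducible components of $C_t$, and by $M_t$ the largest of their multiplicities. Then
$$\sum_{t\in\PP^1}\frac{n_t-1}{\sqrt{M_t}}\leq 31m.$$
\end{theorem}

We do not claim that the constants are optimal, and we do not know whether the weights $\sqrt{M_t}$ can be removed.

The underlying principle is that a remarkable fiber forces many singularities, of which the foliation has only a limited supply. Counting them by Euler characteristics gives estimates involving $d$. We measure them instead by the local intersections of two polar curves of $\cF$, in the spirit of Plücker's formulas and of Teissier \cite{Teissier}. This is set up in Section~\ref{S:polar}. The main difficulty is that the base points of the pencil and the multiplicities of the fibers are arbitrary. It is dealt with in Section~\ref{S:lc} by passing to a log canonical model.

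Polar curves suffice for components of small degree. For components of large degree, Section~\ref{S:line} applies the Hodge index theorem after a base change which turns a line into a section. This technique is familiar from the theory of heights on curves \cite{Faltings}, \cite{Zhang}. An inequality for multisections is also used in the recent preprint \cite{Preprint} to bound the degrees of integrating factors. The two estimates are combined in Section~\ref{S:count}.

\section{Polar curves}\label{S:polar}

\subsection{Intersection-theoretic tools}

On a normal projective surface we use Mumford's pullback and intersection pairing for Weil $\QQ$-divisors \cite{Mumford}, \cite{Sakai}. The projection formula holds, and a finite pullback multiplies global or local intersection numbers by the corresponding degree.

Let $\psi\colon X\to Y$ be a birational morphism of normal projective surfaces. For a $\QQ$-divisor $D$ on $X$, put
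$$e_\psi(D):=\psi^*\psi_*D-D.$$
This is the unique $\psi$-exceptional $\QQ$-divisor with $(D+e_\psi(D))\cdot E=0$ for all $\psi$-exceptional curves $E$. It depends linearly on the numbers $D\cdot E$, and it equals $-D$ if $D$ is exceptional.

\begin{fact}[Birational morphisms]\label{F:Mumford}\quad
\begin{enumerate}[\normalfont(1)]
\item We have $\psi_*D\cdot\psi_*D'=D\cdot D'+e_\psi(D)\cdot D'$. The last term equals $-e_\psi(D)\cdot e_\psi(D')$, so it is symmetric in $D$ and $D'$.
\item If $D\cdot E\geq0$ for all exceptional curves $E$, then $e_\psi(D)\geq 0$. Its coefficients are all positive on any connected component of the exceptional locus that contains a curve $E$ with $D\cdot E>0$.
\item If $\varphi\colon Y\to Z$ is another such morphism, then $e_{\varphi\circ\psi}(D)=e_\psi(D)+\psi^*e_\varphi(\psi_*D)$.
\item Let $D,D'$ be curves without exceptional components which do not meet over $q\in Y$. Then $(\psi_*D\cdot\psi_*D')_q=e_{\psi,q}(D)\cdot D'$, where $e_{\psi,q}(D)$ is the part of $e_\psi(D)$ over $q$.
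\end{enumerate}
\end{fact}

\begin{fact}[Hodge index theorem and Zariski's lemma]\label{F:Hodge}
Let a normal projective surface be fibered over a smooth curve with connected fibers, and let $F=\sum\mu_iA_i$ be a fiber. If $D\cdot F=0$, then $D^2\leq0$. Moreover,
$$-\Big(\sum_i\lambda_iA_i\Big)^2=\sum_{i<j}\mu_i\mu_j\Big(\frac{\lambda_i}{\mu_i}-\frac{\lambda_j}{\mu_j}\Big)^2A_i\cdot A_j,$$
and this number is positive unless $\sum\lambda_iA_i$ is a multiple of $F$.
\end{fact}

\subsection{Reduction to the plane}

Write $C_t=\sum_i\mu_{t,i}\{f_{t,i}=0\}$ with $f_{t,i}$ irreducible of degree $a_{t,i}$. We drop the index $t$ when only one fiber is involved.

\begin{fact}[Darboux's formula, see \cite{Jouanolou}]\label{F:Darboux}
Up to a nonzero constant,
$$Q\,dP-P\,dQ=\prod_{t,i}f_{t,i}^{\mu_{t,i}-1}\cdot\omega.$$
In particular, $\sum_{t,i}(\mu_{t,i}-1)a_{t,i}=2d-2-m$.
\end{fact}

It suffices to prove the upper bounds of both theorems for an arbitrary finite set of values $t$. We may assume that this set contains all $t$ with $C_t$ non-reduced. By Bertini's theorem, restriction to a general plane preserves the irreducibility of the general member, as well as the number, degrees and multiplicities of the components of the chosen members. It also preserves $m$, which is the number of tangencies of $\cF$ with a general line. So from now on $n=2$. Note that $d\geq2$, since $m\geq1$.

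\subsection{Two models of the pencil}

The \textit{Gauss map} $\gamma=(\omega_0:\omega_1:\omega_2)$ sends a point of $\PP^2$ to the tangent line of $\cF$ at this point. Choose a sequence of blowups $\pi\colon X\to\PP^2$ such that both $\gamma$ and $f=P/Q$ become morphisms on $X$. Write $F_t$ for the fiber of $f\colon X\to\PP^1$ over $t$, and $F$ for a general fiber. Let $T$ be the finite set of all $t$ for which $F_t$ is reducible or non-reduced. It contains the remarkable values.

Let $A_i\subseteq X$ be the strict transform of $\{f_i=0\}$. After further blowups, we may assume that for every $t\in T$:
\begin{itemize}
\item the support of $F_t$ has simple normal crossings,
\item the curves $A_i\subseteq F_t$ are pairwise disjoint.
\end{itemize}
Changing the coordinate on $\PP^1$, we may also assume that $\infty\notin T$.

Next, let $\ol X$ be the normalization of the closure of the graph of $P/Q$ in $\PP^2\times\PP^1$. The natural morphism $\rho\colon X\to\ol X$ contracts precisely the $\pi$-exceptional curves lying in fibers of $f$. We abbreviate $\ol D:=\rho_*D$. The fiber of $\ol X\to\PP^1$ over $t$ is $\sum_i\mu_i\ol A_i$.

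Let $H$ and $G$ be the pullbacks to $X$ of general lines under $\pi$ and $\gamma$, respectively. Thus $G$ is the strict transform of the \textit{polar curve} $\{\sum o_i\omega_i=0\}$ of a general point $o\in\PP^2$. The fiber of $\gamma$ over a general line consists of the tangencies of $\cF$ with this line. Hence
$$H^2=1,\qquad H\cdot F=d,\qquad G\cdot H=m+1,\qquad G^2=m.$$
On an invariant curve, $\gamma$ is the Gauss map of that curve. Therefore
\begin{equation}\label{E:class}
0\leq G\cdot A_i\leq a_i(a_i-1).
\end{equation}
Likewise, $G\cdot F$ is the class of the general member of the pencil. It is positive because $d\geq2$, and it is at most $(m+1)d$ by Bézout's theorem. We put
$$\sigma:=\frac{G\cdot F}{d},\qquad D:=G-\sigma H,$$
so that $0<\sigma\leq m+1$ and $D\cdot F=0$.

\subsection{The energy of a fiber}

For $t\in T$, let $e_{\rho,t}(G)$ be the part of $e_\rho(G)$ lying in $F_t$. Define
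$$c_t:=-e_{\rho,t}(G)^2\qquad\text{and}\qquad \eta_t:=c_t+\sup_V\,\big(2\,\ol D\cdot V+V^2\big),$$
where $V$ runs through the $\QQ$-divisors on $\ol X$ supported in the fiber over $t$. By continuity, real coefficients may be allowed as well. The number $c_t$ is the contribution of this fiber to the intersection of two general polar curves on $\ol X$. We call $\eta_t$ the \textit{energy} of the fiber. Clearly $\eta_t\geq c_t\geq0$.

\begin{proposition}\label{P:Budget}
We have $\sum_{t\in T}\eta_t\leq 2\sigma m$.
\end{proposition}
\begin{proof}
Since $e_\rho(H)=0$, Fact~\ref{F:Mumford}~(1) gives $\ol D^2=D^2+\sum_tc_t$. Choose a divisor $V_t$ in the fiber over each $t\in T$. By Fact~\ref{F:Hodge}, $(\ol D+\sum_tV_t)^2\leq0$. Hence
$$\sum_{t\in T}\big(c_t+2\,\ol D\cdot V_t+V_t^2\big)\leq-D^2=2\sigma m-(\sigma-1)^2-(m-1)\leq2\sigma m.\qedhere$$
\end{proof}

\section{Log canonical models}\label{S:lc}

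In this section we show that $c_t$ controls all the local intersection numbers we need, with absolute constants. For $t\in T$, let $S_t:=\sum_iA_i$ be the sum of the components of $F_t$ that are not $\pi$-exceptional, and put
$$Z_t:=\sum_{i<j}\ol A_i\cdot\ol A_j.$$

\begin{proposition}\label{P:Local}
For every $t\in T$,
$$e_\rho(G)\cdot S_t\leq6c_t\qquad\text{and}\qquad Z_t\leq18c_t.$$
\end{proposition}

\subsection{Polar curves and the log canonical divisor}

Let $\Delta:=\sum_{t\in T}(F_t)_{\mathrm{red}}$. This is a simple normal crossing divisor containing every $\rho$-exceptional curve.

\begin{lemma}\label{L:Polar}
Every $\rho$-exceptional curve has a positive coefficient in $e_\rho(G)-e_\rho(K_X+\Delta)$.
\end{lemma}
\begin{proof}
Let $\ell_0,\ell_1$ be general linear forms with common zero $o$, and put $x=\ell_1/\ell_0$. The form $(\ell_0\,d\ell_1-\ell_1\,d\ell_0)\wedge\omega$ vanishes exactly along the polar curve of $o$. By Fact~\ref{F:Darboux}, the divisor of $dx\wedge df$ on $X$ is therefore
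\begin{equation}\label{E:Canonical}
K_X=G-2H-2F_\infty+\sum_{t\in T}F_t-\Delta+\sum_Ew_EE
\end{equation}
for certain integers $w_E$, where $E$ runs through the $\pi$-exceptional curves.

For such a curve $E$, put $p=\pi(E)$ and $r_E:=\ord_E(x-x(p))\geq1$. There are two cases.
\begin{itemize}
\item $E$ dominates $\PP^1$. Near a general point of $E$, we can use $f$ and a local equation of $E$ as coordinates. This gives $w_E=r_E-1$.
\item $E$ lies in $F_t$ with multiplicity $\mu$. Then $\ord_E(dx\wedge df)=\mu-1+w_E$. On the other hand,
$$dx\wedge df=(x-x(p))(f-t)\cdot\frac{dx}{x-x(p)}\wedge\frac{df}{f-t},$$
and the wedge product on the right has at most a simple pole along $E$. So $w_E\geq r_E$.
\end{itemize}
Thus
$$\sum_E w_EE=\sum_E r_EE-E_{\mathrm{hor}}+W,$$
where $E_{\mathrm{hor}}$ is the sum of the curves of the first kind and $W$ is effective and $\rho$-exceptional.

For each point $p$ blown up by $\pi$, let $L_p$ be the strict transform of the line $\{x=x(p)\}$. As $o$ is general, this line contains no other such point. Near $\pi^{-1}(p)$, the divisor $L_p+\sum r_EE$ is principal. Hence
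\begin{equation}\label{E:Principal}
\Big(\sum_pL_p+\sum_Er_EE\Big)\cdot C=0
\end{equation}
for every $\pi$-exceptional curve $C$. Put $\Lambda:=\sum_pL_p+E_{\mathrm{hor}}$. Intersecting \eqref{E:Canonical} with a $\rho$-exceptional curve $C$ yields $G\cdot C=(K_X+\Delta+\Lambda-W)\cdot C$. In other words,
$$e_\rho(G)-e_\rho(K_X+\Delta)=e_\rho(\Lambda)+W.$$

The divisor $\Lambda$ is effective and has no $\rho$-exceptional component. By Fact~\ref{F:Mumford}~(2), it remains to see that $\Lambda$ meets every connected component $\Sigma$ of the exceptional locus of $\rho$. If it did not, \eqref{E:Principal} would show that the nonzero divisor $\sum_{E\subseteq\Sigma}r_EE$ is orthogonal to all curves in $\Sigma$. This contradicts the negative definiteness of $\Sigma$.
\end{proof}

\subsection{The log canonical model}

Consider the log canonical model of the pair $(X,\Delta)$ over $\ol X$. It exists by the minimal model program and abundance for surfaces \cite{Fujino}. It is a factorization
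$$\rho\colon X\xrightarrow{\ \psi\ }Y\xrightarrow{\ \varphi\ }\ol X$$
with the following properties, where a subscript $Y$ denotes the pushforward by $\psi$:
\begin{itemize}
\item the pair $(Y,\Delta_Y)$ is log canonical,
\item $(K_Y+\Delta_Y)\cdot E>0$ for every $\varphi$-exceptional curve $E$,
\item $K_X+\Delta=\psi^*(K_Y+\Delta_Y)+N$, where $N$ is effective and $\psi$-exceptional.
\end{itemize}

Let $C$ be a component of $\Delta$ which is not contracted by $\psi$. The divisor $(\Delta-C-N)|_C=\sum_{z\in C}\delta_z\,z$ is called the \textit{different}. By adjunction,
\begin{equation}\label{E:Adjunction}
(K_Y+\Delta_Y)\cdot C_Y=2g(C)-2+\sum_{z\in C}\delta_z.
\end{equation}
We use the classification of log canonical surface pairs with reduced boundary, see \cite[Section~4.1]{KollarMori} and \cite[Section~3.3]{Kollar}:

\begin{fact}[Local structure]\label{F:lc}
Let $q\in\Delta_Y$. The analytic germ $(Y,q)$ is the quotient of $(\CC^2,0)$ by a finite group acting freely outside the origin. Let $\nu_q$ be its order. The preimage of $\Delta_Y$ in $\CC^2$ is one of the following:
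\begin{enumerate}[\normalfont(1)]
\item A smooth curve. Then the corresponding coefficient of the different is $1-1/\nu_q$.
\item A union of two smooth transversal curves. Then the coefficient of the different is $1$ on each branch of $\Delta_Y$ at $q$.
\end{enumerate}
In particular, at most two components of $\Delta_Y$ pass through $q$. If there are two, then we are in case {\normalfont(2)}, and their local intersection number is $1/\nu_q$.
\end{fact}

\begin{lemma}\label{L:Six}
For every $t\in T$, we have $e_\varphi(S_{t,Y})\leq6\,e_\varphi(G_Y)$.
\end{lemma}
\begin{proof}
Let $E$ be a $\varphi$-exceptional curve, and let $b$ be the number of points of $E\cap S_{t,Y}$. By Fact~\ref{F:lc}, $S_{t,Y}\cdot E\leq b$, and each of these points has coefficient $1$ in the different. As $E$ is rational, \eqref{E:Adjunction} reads
$$0<\kappa:=(K_Y+\Delta_Y)\cdot E=b-2+\beta,$$
where $\beta$ is a possibly empty sum of numbers in $\{\frac12,\frac23,\frac34,\dots\}\cup\{1\}$. We claim that $\kappa\geq b/6$. This is clear for $b=0$. Otherwise:
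\begin{itemize}
\item If $b=1$, then $\beta>1$. Hence $\beta\geq\frac12+\frac23$ and $\kappa\geq\frac16$.
\item If $b=2$, then $\kappa=\beta>0$. Hence $\kappa\geq\frac12$.
\item If $b\geq3$, then $\kappa\geq b-2\geq b/3$.
\end{itemize}
Now Fact~\ref{F:Mumford}~(2), applied to $6(K_Y+\Delta_Y)-S_{t,Y}$, gives $e_\varphi(S_{t,Y})\leq6\,e_\varphi(K_Y+\Delta_Y)$. By Fact~\ref{F:Mumford}~(3), we have $\psi_*\circ e_\rho=e_\varphi\circ\psi_*$. So Lemma~\ref{L:Polar} implies $e_\varphi(K_Y+\Delta_Y)\leq e_\varphi(G_Y)$.
\end{proof}

\subsection{Local computations}

For $q\in Y$, put $c(q):=-e_{\psi,q}(G)^2$.

\begin{lemma}\label{L:Quotient}
Let $q$ be a point of $Y$ over $t\in T$.
\begin{enumerate}[\normalfont(1)]
\item We have $e_{\psi,q}(G)\cdot S_t\leq2c(q)$.
\item If $q$ lies on two distinct curves $A_{i,Y}$ and $A_{j,Y}$, then $(A_{i,Y}\cdot A_{j,Y})_q\leq c(q)$.
\end{enumerate}
\end{lemma}
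\begin{proof}
If $\psi^{-1}(q)$ is a point, then (1) is trivial and the situation of (2) does not occur. So assume that $\psi^{-1}(q)$ is a curve.

Let $G,G'$ be the pullbacks under $\gamma$ of two general lines. Over $q$, they meet neither each other nor $S_t$. By Fact~\ref{F:Mumford}~(4),
$$(G_Y\cdot G'_Y)_q=c(q)\qquad\text{and}\qquad(G_Y\cdot S_{t,Y})_q=e_{\psi,q}(G)\cdot S_t.$$
Pull back to the cover $(\CC^2,0)$ of Fact~\ref{F:lc}, with local ring $\mathcal O$. The curves $G_Y$ and $G'_Y$ are then defined by two general members $u,u'\in\mathcal O$ of a linear system without fixed components, and
\begin{equation}\label{E:Colength}
\nu_q\,c(q)=\dim_\CC\mathcal O/(u,u').
\end{equation}

(1) Let $\{y=0\}$ be a branch of the preimage of $\Delta_Y$. It is smooth, and by generality $u$ and $u'$ restrict to it with the same order of vanishing. Thus
$$\dim_\CC\mathcal O/(u,y)=\dim_\CC\mathcal O/(u,u',y)\leq\nu_q\,c(q).$$
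There are at most two such branches, and $S_{t,Y}\leq\Delta_Y$. This proves (1).

(2) By Fact~\ref{F:lc}, no other component of $\Delta_Y$ passes through $q$. In particular, $\varphi$ is an isomorphism near $q$, so $e_\rho$ and $e_\psi$ agree over $q$.

Let $z$ be a point of $A_i$ over $q$, and let $C$ be the $\psi$-exceptional curve through $z$. It is the only other component of $\Delta$ through $z$, and it is transversal to $A_i$. Since $\delta_z=1$, the coefficient of $C$ in $N$ is zero. As $e_\psi(K_X+\Delta)=-N$, Lemma~\ref{L:Polar} shows that $C$ has a positive coefficient in $e_{\psi,q}(G)$. Hence $c(q)>0$. By \eqref{E:Colength}, the number $\nu_qc(q)$ is an integer, so
$$c(q)\geq\frac1{\nu_q}=(A_{i,Y}\cdot A_{j,Y})_q.\qedhere$$
\end{proof}

\subsection{Proof of Proposition~\ref{P:Local}}

\begin{proof}
Fix $t$ and write $S=S_t$. Let $e_G$ be the part of $e_\varphi(G_Y)$ over $t$, and let $e_S:=e_\varphi(S_Y)$. By Fact~\ref{F:Mumford}~(3),
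$$c_t=c'+c'',\qquad\text{where}\quad c':=e_G\cdot G_Y,\quad c'':=\sum_{q\text{ over }t}c(q).$$
Lemma~\ref{L:Six} says that $e_S\leq6e_G$. Both $G_Y$ and $S_Y$ have non-negative intersection with every $\varphi$-exceptional curve. Using the symmetry in Fact~\ref{F:Mumford}~(1), we obtain
$$e_G\cdot S_Y=e_S\cdot G_Y\leq6c'\qquad\text{and}\qquad e_S\cdot S_Y\leq6\,e_G\cdot S_Y\leq36c'.$$
Together with Lemma~\ref{L:Quotient}~(1), this gives
$$e_\rho(G)\cdot S=e_\psi(G)\cdot S+e_G\cdot S_Y\leq2c''+6c'\leq6c_t.$$

Each point of $Y$ lies on at most two of the curves $A_{i,Y}$. Moreover, $e_\varphi(A_{i,Y})\cdot A_{i,Y}\geq0$ for all $i$. So Lemma~\ref{L:Quotient}~(2) yields
\begin{align*}
Z_t&=\sum_{i<j}A_{i,Y}\cdot A_{j,Y}+\sum_{i<j}e_\varphi(A_{i,Y})\cdot A_{j,Y}\\
&\leq c''+\tfrac12\,e_S\cdot S_Y\leq c''+18c'\leq18c_t.\qedhere
\end{align*}
\end{proof}

\section{Base change to a line}\label{S:line}

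\subsection{The tautological section}

Let $L\subseteq\PP^2$ be a general line. It avoids the singular points of $\cF$ and the points blown up by $\pi$, so we may regard it as a curve on $\ol X$. It is transversal to the support of $C_t$ for every $t\in T$. The map $f|_L\colon L\to\PP^1$ has degree $d$. If $f(s)\in T$, then its ramification index $\mu_s$ at $s$ equals the multiplicity of the component of $C_{f(s)}$ through $s$.

Let $X'$ be the normalization of $\ol X\times_{\PP^1}L$. It is irreducible because the general fiber of $f$ is irreducible. It comes with a finite morphism $h\colon X'\to\ol X$ of degree $d$ and a fibration $f'\colon X'\to L$. The inclusion $L\subseteq\ol X$ defines a section $L'$ of $f'$.

\begin{lemma}\label{L:Section}
The surface $X'$ is smooth along $L'$, and $(L')^2=1-m$.
\end{lemma}
\begin{proof}
Let $s\in L$. If $s$ does not lie on a multiple component of a fiber, then $f$ is a submersion at $s$ by Fact~\ref{F:Darboux}. Hence the fiber product is smooth over $L$ at $(s,s)$.

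Otherwise, there are analytic coordinates $(x,y)$ at $s$ with $L=\{x=0\}$ and $f-f(s)=y^{\mu}$. Write $y'$ for the coordinate $y$ on the second factor $L$. The fiber product is $\{y^\mu=(y')^\mu\}$. Its normalization consists of the $\mu$ sheets $\{y=\zeta y'\}$, $\zeta^\mu=1$. The section is the curve $\{x=0\}$ on the sheet $\zeta=1$.

In both cases $f'$ is smooth along $L'$, and $h$ maps the fibers of $f'$ locally isomorphically onto leaves of $\cF$. So the normal bundle of $L'$ is the restriction to $L$ of the tangent bundle $T_\cF\cong\mathcal O_{\PP^2}(1-m)$.
\end{proof}

\subsection{An inequality for components of fibers}

By a \textit{part} of $C_t$ we mean a sum $B$ of some, but not all, of the curves $\ol A_i$ over $t$, each taken once. Its degree is $\deg B:=\ol H\cdot B$. By Fact~\ref{F:Hodge}, $B^2<0$.

\begin{proposition}\label{P:Line}
Let $R$ be a set of points of $L$ lying over $T$. For each $s\in R$, choose a part $B_s$ of $C_{f(s)}$. Put $\epsilon_s=1$ if $s\in B_s$, and $\epsilon_s=0$ otherwise. Then
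$$\sum_{s\in R}\frac{\big(\epsilon_s-\mu_s\deg B_s/d\big)^2}{-\mu_sB_s^2}\leq m.$$
\end{proposition}
\begin{proof}
Put $H':=h^*\ol H$ and $D':=L'-H'/d$. Then $(H')^2=d$ and $H'\cdot L'=1$, and $H'$ has degree $d$ on the fibers of $f'$. Hence $D'$ has degree zero on these fibers. By Lemma~\ref{L:Section},
$$-(D')^2=m-1+\frac1d\leq m.$$

Let $B'_s$ be the summand of $h^*B_s$ supported in the fiber $(f')^{-1}(s)$. Near this fiber, $h$ comes from a base change of degree $\mu_s$, so $h_*B'_s=\mu_sB_s$. The projection formula gives
$$(B'_s)^2=B'_s\cdot h^*B_s=\mu_sB_s^2\qquad\text{and}\qquad H'\cdot B'_s=\mu_s\deg B_s.$$
Since $h$ maps $L'$ isomorphically onto $L$, the number $L'\cdot B'_s$ is the local intersection number of $L$ and $B_s$ at $s$. By transversality it equals $\epsilon_s$.

The divisors $B'_s$ lie in distinct fibers of $f'$, so they are pairwise orthogonal. By Fact~\ref{F:Hodge},
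$$0\geq\Big(D'-\sum_{s\in R}\frac{D'\cdot B'_s}{(B'_s)^2}B'_s\Big)^2=(D')^2+\sum_{s\in R}\frac{(D'\cdot B'_s)^2}{-(B'_s)^2}.$$
Inserting the values computed above finishes the proof.
\end{proof}

\begin{corollary}\label{C:Line}
Let $T'\subseteq T$. For each $t\in T'$, let $B_t$ be a part of $C_t$ of degree $b_t$ which consists of components of multiplicity one. Then
$$\sum_{t\in T'}\frac{b_t(d-b_t)}{-d\,B_t^2}\leq m.$$
\end{corollary}
\begin{proof}
Choose $B_s=B_t$ for all $s\in L$ over $t$. There are $b_t$ such points on $B_t$, each with $\mu_s=1$. The indices $\mu_s$ of the remaining points add up to $d-b_t$. It remains to observe that
$$b_t\Big(1-\frac{b_t}d\Big)^2+(d-b_t)\Big(\frac{b_t}d\Big)^2=\frac{b_t(d-b_t)}d.\qedhere$$
\end{proof}

\section{Counting remarkable values}\label{S:count}

\subsection{Components of small degree}

Call a component of $C_t$ \textit{small} if its degree is at most $\sigma$, and \textit{large} otherwise. Normalize the energies by $u_t:=\eta_t/\sigma$. Then Proposition~\ref{P:Budget} becomes
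\begin{equation}\label{E:Budget}
\sum_{t\in T}u_t\leq2m.
\end{equation}

\begin{lemma}\label{L:Small}
Let $t\in T$, and consider a set of $k$ small components of $C_t$. Then $k\leq7u_t\sqrt{M_t}$. If all of them have multiplicity $M_t$, then $k\leq7u_t$.
\end{lemma}
\begin{proof}
Let $A=\sum_{i\in I}A_i$ be the sum of their strict transforms. Put $M=1$ if all of them have multiplicity $M_t$, and $M=M_t$ otherwise.

Apply the formula of Fact~\ref{F:Hodge} to $\ol A$. The coefficient of $\ol A_i\cdot\ol A_j$ is $\mu_j/\mu_i$ if $i\in I$ and $j\notin I$. It is $(\mu_i-\mu_j)^2/(\mu_i\mu_j)$ if $i,j\in I$, and zero if $i,j\notin I$. All these numbers are at most $M$. By Proposition~\ref{P:Local},
$$-\ol A^2\leq MZ_t\leq18Mc_t.$$

For $1\leq a\leq\sigma$, we have $\sigma a-a(a-1)=\sigma+(a-1)(\sigma-a)\geq\sigma$. Moreover, $e_\rho(G)\geq0$, so $e_\rho(G)\cdot A\leq e_\rho(G)\cdot S_t$. Thus \eqref{E:class} and Proposition~\ref{P:Local} give
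$$-\ol D\cdot\ol A=\sum_{i\in I}(\sigma a_i-G\cdot A_i)-e_\rho(G)\cdot A\geq k\sigma-6c_t.$$
Now take $V=-\tau\ol A$ with $\tau=1/(14\sqrt M)$ in the definition of $\eta_t$. Since $\frac{12}{14}+\frac{18}{196}<1$,
$$\eta_t\geq2\tau k\sigma+(1-12\tau-18M\tau^2)\,c_t\geq\frac{k\sigma}{7\sqrt M}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}

\begin{proof}
Call $t$ \textit{exceptional} if the components of $C_t$ of multiplicity one have total degree less than $d/2$. For such a value,
$$\sum_i(\mu_i-1)a_i\geq\frac12\sum_{\mu_i\geq2}\mu_ia_i>\frac d4.$$
By Fact~\ref{F:Darboux}, there are at most $7$ exceptional values.

Let $T'$ be the set of the other remarkable values. For $t\in T'$, we choose a distinguished component of $C_t$, of degree $a_t$ say, and a part $B_t$:
\begin{itemize}
\item If $C_t$ is reduced, distinguish a component of smallest degree. Let $B_t$ be the sum of all other components.
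\item If $C_t$ is not reduced, distinguish a component of multiplicity $M_t$. Let $B_t$ be the sum of all components of multiplicity one.
\end{itemize}
In both cases the distinguished component has multiplicity $M_t$. The degree $b_t$ of $B_t$ satisfies $b_t\geq d/2$ and $d-b_t\geq M_ta_t$. Since $B_t$ is orthogonal to the fiber, Proposition~\ref{P:Local} gives
$$0<-B_t^2=\sum_{\ol A_j\not\subseteq B_t}\mu_j\,\ol A_j\cdot B_t\leq M_tZ_t\leq18M_tc_t.$$
In particular $\eta_t\geq c_t>0$, and Corollary~\ref{C:Line} implies
\begin{equation}\label{E:Large}
\sum_{t\in T'}\frac{a_t}{\eta_t}\leq36m.
\end{equation}

We claim that for every $t\in T'$,
$$1\leq7u_t+\frac{a_t}{28\eta_t}.$$
If $a_t\leq\sigma$, then $1\leq7u_t$ by Lemma~\ref{L:Small}. If $a_t>\sigma$, the right hand side is at least $7u_t+1/(28u_t)\geq1$. Summing over $T'$ and using \eqref{E:Budget} and \eqref{E:Large}, we find
$$\#T'\leq14m+\frac{36}{28}\,m<16m.$$
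This proves the upper bound.

For the examples, put $e=d-m\geq1$ and $p(x)=\prod_{j=1}^{m-1}(x-j)$. Consider the polynomial
$$\Phi=x^e\big(1+y\,p(x)\big)$$
of degree $d$. For $t\in\CC$, the polynomial $\Phi-t=x^ep(x)\,y+(x^e-t)$ is linear in $y$. It is therefore irreducible if and only if $x^ep(x)$ and $x^e-t$ are coprime. So $\Phi$ is primitive, and its remarkable values are the $m+1$ values $0,1^e,\dots,(m-1)^e,\infty$. The only possible multiple components are $\{x=0\}$, of multiplicity $e$, and the line at infinity, of multiplicity $d$. By Fact~\ref{F:Darboux}, the foliation defined by $\Phi$ has degree $2d-2-(e-1)-(d-1)=m$.
\end{proof}

\begin{remark}
The proof also restricts the degrees of the distinguished components. By \eqref{E:Large}, Proposition~\ref{P:Budget} and the Cauchy--Schwarz inequality,
$$\Big(\sum_{t\in T'}\sqrt{a_t}\Big)^2\leq72\,\sigma m^2\leq72\,m^2(m+1).$$
Hence for any $\lambda>0$, all but at most $7+9m/\sqrt\lambda$ remarkable fibers have a component of degree at most $\lambda(m+1)$.
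\end{remark}

\subsection{Proof of Theorem~\ref{T:Components}}

\begin{proof}
In each fiber $C_t$ with $t\in T$, discard one component for which $\mu_ia_i$ is largest. The remaining $n_t-1$ components satisfy $\mu_ia_i\leq d/2$. We have to count them with weight $1/\sqrt{M_t}$. By Lemma~\ref{L:Small} and \eqref{E:Budget}, the small ones contribute at most $14m$.

Let $J$ be the set of pairs $(t,i)$ indexing the remaining large components. For $(t,i)\in J$, put $z_{t,i}:=\sum_{j\neq i}\ol A_i\cdot\ol A_j$. Since $\ol A_i$ is orthogonal to the fiber,
$$0<-\mu_i\ol A_i^2=\sum_{j\neq i}\mu_j\,\ol A_i\cdot\ol A_j\leq M_tz_{t,i}.$$
Apply Proposition~\ref{P:Line} with $B_s=\ol A_i$ for each of the $a_i>\sigma$ points $s\in L\cap\ol A_i$. Each numerator is $(1-\mu_ia_i/d)^2\geq1/4$. Therefore
$$\sum_{(t,i)\in J}\frac{\sigma}{M_tz_{t,i}}\leq4m.$$
On the other hand, Propositions~\ref{P:Local} and~\ref{P:Budget} give
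$$\sum_{(t,i)\in J}z_{t,i}\leq2\sum_{t\in T}Z_t\leq36\sum_{t\in T}c_t\leq72\,\sigma m.$$
By the Cauchy--Schwarz inequality, the large components contribute at most $\sqrt{288}\,m<17m$. Adding the two contributions gives the bound $31m$.
\end{proof}

The weight $\sqrt{M_t}$ enters because both estimates weaken for components of high multiplicity. Theorem~\ref{T:Main} avoids this loss by using only one component of each fiber. This leaves the following problem open:

\begin{question}
Is $\sum_t(n_t-1)$ bounded by an absolute constant times $m$?
\end{question}

\end{document}
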